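# The sharp Weyl law for hypoelliptic Shubin operators of finite or infinite order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pilipović, Prangoski and Vindas found the leading term of the eigenvalue counting function of infinite order hypoelliptic operators whose symbols have a prescribed asymptotic profile. We prove a Weyl law with optimal remainder for every real hypoelliptic symbol in their classes that tends to infinity. No profile, growth rate or non-criticality condition is assumed. In particular, the eigenvalues themselves are always asymptotic to the increasing rearrangement of the symbol. The main tool is a non-asymptotic Weyl law for symbols with bounded derivatives of order at least two.

## 1. Introduction

Write $w=(x,\xi)\in\mathbb R^{2d}$ and $dm=(2\pi)^{-d}dw$, and let $\operatorname{Op}$ denote Weyl quantisation. For a real symbol $a$ tending to $+\infty$ at infinity, put
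$$V_a(\lambda)=m\{a\le\lambda\},\qquad a^\uparrow(s)=\inf\{\lambda:V_a(\lambda)\ge s\}.$$
Let $\lambda_1\le\lambda_2\le\cdots$ be the eigenvalues of $\operatorname{Op}(a)$, and let $N_a(\lambda)=\#\{j:\lambda_j\le\lambda\}$.

Fix $0<\rho\le1$. The Shubin class $\Gamma^n_\rho$ is defined by $|\partial^\alpha a|\le C_\alpha\langle w\rangle^{n-\rho|\alpha|}$. For weight sequences $A_p,M_p$ as in [PPV, §3.1], the infinite order class $\Gamma^{*,\infty}_{A_p,\rho}$ is defined by
$$|\partial^\alpha a|\le Ch^{|\alpha|}A_{|\alpha|}\langle w\rangle^{-\rho|\alpha|}e^{M(t|x|)+M(t|\xi|)}.\tag{1}$$
Here $M(\cdot)$ is the associated function of $M_p$. The estimate is required for some $t$ and every $h$ (Beurling case), or for some $h$ and every $t$ (Roumieu case).

Call a real symbol $a$ **admissible** if $a(w)\to+\infty$ as $|w|\to\infty$ and one of the following holds.

* **(I)** $a\in\Gamma^{*,\infty}_{A_p,\rho}$ is hypoelliptic. That is, $|\partial^\alpha a|\le Ch^{|\alpha|}A_{|\alpha|}(1+|a|)\langle w\rangle^{-\rho|\alpha|}$ for every $h$ (Beurling) or some $h$ (Roumieu).
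* **(F)** $a\in\Gamma^n_\rho$ for some $n$, and $|\partial^\alpha a|\le C_\alpha(1+|a|)\langle w\rangle^{-\rho|\alpha|}$.

The closure $H$ of $\operatorname{Op}(a)$ is then self-adjoint and bounded below, with discrete spectrum and Schwartz eigenfunctions ([PPV, Prop. 4.6], [NR, Thm. 4.2.9]).

### Previous results

The main theorem of [PPV], Theorem 5.1, treats case (I). It assumes that for every $\varepsilon\in(0,1)$ and large $r$,
$$c_\varepsilon f((1-\varepsilon)r\Phi(\vartheta))\le a(r\vartheta)\le C_\varepsilon f((1+\varepsilon)r\Phi(\vartheta)),\tag{2}$$
where $\Phi>0$ is continuous on the unit sphere and $yf'(y)/f(y)\to\infty$. It concludes that $N_a\sim V_a$ and $\lambda_j=f(\gamma j^{1/2d}(1+o(1)))$ for an explicit $\gamma$. There is no remainder estimate, and this does not determine $\lambda_j$ even up to a bounded factor. The sequel [PPV2] applies the theorem to entire functions of Shubin polynomials. I know of no sharper general result in infinite order.

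More is known in finite order, where remainders are measured by the effective Planck constant $\hbar$. In our setting $\hbar=\langle w\rangle^{-2\rho}$.

* For classical elliptic symbols, and at non-critical semiclassical energies, the sharp remainder is known [H1, HR, He]. Ivrii's multiscale analysis treats many critical cases [I].
* Without non-criticality, the method of [TS], improved by Hörmander [H2], bounds the remainder by the volume of an energy shell of width $\hbar^\mu$, for any $\mu<2/3$.
* For semiclassical elliptic operators, Zielinski reached every $\mu<1$. Under conditions on the dimension and the Hessian, he bounded the remainder using the largest shell of width $\hbar$ in an energy window of width $\hbar^{1-\varepsilon}$. See [Z, §1]. His results allow non-smooth coefficients, which we do not consider.

### New results

**Theorem 1.** *For every admissible $a$ there is $C$ such that, for all large $\lambda$,*
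$$m\{a\le\lambda(1-C\langle w\rangle^{-2\rho})\}\ \le\ N_a(\lambda)\ \le\ m\{a\le\lambda(1+C\langle w\rangle^{-2\rho})\}.\tag{3}$$

**Theorem 2.** *For every admissible $a$,*
$$\lambda_j=a^\uparrow(j)\big(1+O(j^{-\theta})\big),\qquad \theta=\frac{\rho(2d-1+\rho)}{2d(d+\rho)}.\tag{4}$$
*Suppose also that, for some $L>1$,*
$$a(w')>4a(w)\quad\text{whenever } |w|\ge L\text{ and }|w'|\ge L|w|.\tag{R}$$
*Then*
$$\lambda_j=a^\uparrow(j)\big(1+O(j^{-\rho/d})\big).\tag{5}$$

The hypotheses of Theorem 5.1 of [PPV], and those of its finite order Theorem 5.2, imply (R). Indeed, they give $cf(c|w|)\le a(w)\le Cf(C|w|)$ for large $w$, with $\liminf yf'/f>0$. So (5) holds for all symbols covered by those theorems.

For example, let $a=e^{p}$ for large $w$, where $p$ is positive and real analytic away from $0$, and homogeneous of degree $\kappa\in(0,1/2)$. We may take $\rho=1-\kappa$. With $v=m\{p\le1\}$, we get
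$$\lambda_j=\exp\big((j/v)^{\kappa/2d}\big)\,\big(1+O(j^{-(1-\kappa)/d})\big),$$
whereas [PPV] gives only $\log\lambda_j\sim(j/v)^{\kappa/2d}$.

**Theorem 3 (optimality).** *For each $d\ge1$ and $0<\rho<1$ there is an admissible infinite order symbol satisfying (2) for which*
$$\limsup_{j\to\infty}j^{\rho/d}\,|\lambda_j/a^\uparrow(j)-1|>0.$$
*For this symbol, $C\langle w\rangle^{-2\rho}$ in (3) cannot be replaced by $o(\langle w\rangle^{-2\rho})$.*

For $\rho=1$, the harmonic oscillator shows that (5) is optimal. We do not claim that the exponent in (4) is optimal.

Theorems 1 and 2 rest on the following inequality.

**Theorem 4.** *There are $k_d$ and $C_d$, depending only on $d$, with the following property. Let $b$ be real and smooth, tend to $+\infty$ at infinity, and have bounded derivatives of every order $\ge2$. Put $\beta=\max_{2\le|\alpha|\le k_d}\|\partial^\alpha b\|_\infty$. Then*
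$$V_b(\lambda-C_d\beta)\le N_b(\lambda)\le V_b(\lambda+C_d\beta)\qquad\text{for all }\lambda\in\mathbb R.$$

Applied to $b(\sqrt\hbar\,\cdot)$, this shows that the $j$th eigenvalue of the semiclassical quantisation of $b$ is within $C_d\beta\hbar$ of $b^\uparrow(\hbar^dj)$, for all $j$ and all $0<\hbar\le1$. For these symbols a single shell of width $O(\hbar)$ therefore controls the remainder, in every dimension and at every energy, critical or not.

## 2. Proof of Theorem 4

In this section $b$ is real, with bounded derivatives of order $\ge2$. Constants depend only on $d$, on any indicated integer parameters, and on upper bounds for finitely many of these derivatives. It suffices to prove
$$V_b(\lambda-C)\le N_b(\lambda)\le V_b(\lambda+C)\tag{6}$$
with such a constant, since we can then apply (6) to $b/\beta$.

Obtaining sharp remainders from short-time propagation goes back to [H1]. For the use of coherent states in trace formulas, see [CRR].

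### 2.1. Standard facts

Let $Z=(x,-i\nabla)$ and $\|u\|_k^2=\sum_{|\alpha|\le k}\|Z^\alpha u\|^2$. Let $T_z$ be the unitary phase space translations, so that $T_z^*\operatorname{Op}(\sigma)T_z=\operatorname{Op}(\sigma(z+\cdot))$. Put
$$\varphi(x)=\pi^{-d/4}e^{-|x|^2/2},\qquad g(z)=\pi^{-d}e^{-|z|^2}.$$
We use the following facts [NR, CR, MR].

**(S1)** If $|\partial^\alpha\sigma|\le C_\alpha\langle z\rangle^n$ for all $\alpha$, then $\|\operatorname{Op}(\sigma)u\|_k\le C\|u\|_{k+n}$. The constant depends on finitely many $C_\alpha$.

**(S2)** $|\langle T_zu,T_{z'}u'\rangle|\le C_k\langle z-z'\rangle^{-k}\|u\|_k\|u'\|_k$.

**(S3)** If $b\ge0$, then $\operatorname{Op}(b)\ge-C$. Indeed, $\operatorname{Op}(b*g)\ge0$, and $b-b*g$ is bounded together with all its derivatives.

**(S4)** $\operatorname{Op}(b)$ is essentially self-adjoint on $\mathcal S$. For its closure $B$, the group $e^{-itB}$ acts continuously on $\mathcal S$.

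Set $\ell(w)=\langle\nabla b(w)\rangle$. Let $z(t)$ solve Hamilton's equation $\dot z=\mathcal J\nabla b(z)$ with $z(0)=0$. Gronwall's inequality gives $|z(t)|\le|\nabla b(0)||t|e^{C|t|}$, and hence
$$|z(t)-t\mathcal J\nabla b(0)|\le Ct^2|\nabla b(0)|\qquad(|t|\le1).\tag{7}$$

We also need the usual propagation estimates for a coherent state [CR]:
$$\|T_{z(t)}^*e^{-itB}\varphi\|_k\le C_ke^{C_k|t|},\qquad \|e^{-itB}\varphi\|_k\le C_ke^{C_k|t|}\ell(0)^k.\tag{8}$$
To see these, note that up to a scalar phase $u=T_{z(t)}^*e^{-itB}\varphi$ solves $i\dot u=\operatorname{Op}(q_t)u$, where
$$q_t(z)=b(z(t)+z)-b(z(t))-\nabla b(z(t))\cdot z.$$
The commutator $[Z_j,\operatorname{Op}(q_t)]$ is $\pm i$ times the quantisation of a first derivative of $q_t$. That derivative satisfies (S1) with $n=1$, uniformly in $t$. Hence $|\frac d{dt}\|u\|_k^2|\le C_k\|u\|_k^2$, which gives the first estimate. The second follows from the bound on $z(t)$.

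### 2.2. A Berry–Esseen estimate

Define the quantum and classical energy distributions at $w$ by
$$F_w(\lambda)=\langle\mathbf 1_{(-\infty,\lambda]}(B)T_w\varphi,T_w\varphi\rangle,\qquad G_w(\lambda)=\int_{b(w+z)\le\lambda}g(z)\,dz.$$
For now, let $N_b(\lambda)$ mean the rank of the spectral projection. The coherent state resolution of the identity and Fubini's theorem give
$$N_b(\lambda)=\int F_w(\lambda)\,dm(w),\qquad V_b(\lambda)=\int G_w(\lambda)\,dm(w).\tag{9}$$

**Lemma 5.** *For every integer $k\ge0$,*
$$|F_w(\lambda)-G_w(\lambda)|\le\frac{C_k}{\ell(w)}\Big\langle\frac{\lambda-b(w)}{\ell(w)}\Big\rangle^{-2k}.$$

*Proof.* We may assume $w=0$ and $b(0)=0$. Put $v=|\nabla b(0)|$. If $v\le1$, both distributions have bounded moments of each order, by (S1) in the quantum case. Chebyshev's inequality then proves the claim.

Let $v\ge1$. Write $b(z)=v\,e\cdot z+q(z)$, where $e=\nabla b(0)/v$ and $|\partial^\alpha q|\le C_\alpha\langle z\rangle^2$. Put
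$$Y_0=e\cdot Z,\qquad Y=B/v=Y_0+v^{-1}\operatorname{Op}(q).$$
Let $\mu$ be the spectral measure of $Y$ in the state $\varphi$, and let $\nu$ be the law of $b/v$ under $g\,dz$. The spectral measure of $Y_0$ in the state $\varphi$ and the law of $e\cdot z$ both equal the centred Gaussian $\gamma$ of variance $1/2$.

We claim that, for a small constant $\delta\in(0,1]$ and every $j\ge0$,
$$|\partial_\tau^j(\hat\mu-\hat\gamma)(\tau)|+|\partial_\tau^j(\hat\nu-\hat\gamma)(\tau)|\le\frac{C_j}{v\langle\tau\rangle}\qquad(|\tau|\le\delta v).\tag{10}$$

Up to a unimodular factor, the second difference is the Fourier transform at $\tau e$ of
$$\big[(e\cdot z+q/v)^je^{-i\tau q/v}-(e\cdot z)^j\big]g(z).$$
This function is $O(\langle\tau\rangle/v)$ in every Schwartz seminorm, which gives the bound for $\nu$.

For the first difference, Duhamel's formula gives, for $\psi\in\mathcal S$,
$$\langle(e^{-i\tau Y}-e^{-i\tau Y_0})\varphi,\psi\rangle=-\frac iv\int_0^\tau\langle\operatorname{Op}(q)e^{-isY}\varphi,\ T_{-(\tau-s)\mathcal Je}\psi\rangle\,ds.$$
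By (8) and (S1), $\operatorname{Op}(q)e^{-isY}\varphi=T_{z(s/v)}u_s$ with $\|u_s\|_4\le C\langle\tau\rangle^2$. By (7), if $\delta$ is small,
$$|z(s/v)+(\tau-s)\mathcal Je|\ge|\tau|-C\tau^2/v\ge|\tau|/2.$$
So (S2) bounds the Duhamel expression by $Cv^{-1}\langle\tau\rangle^{-1}\|\psi\|_4$.

Now $\partial_\tau^j\hat\mu=(-i)^j\langle e^{-i\tau Y}\varphi,Y^j\varphi\rangle$, and the same formula holds for $\gamma$ with $Y_0$ in place of $Y$. Also $\|(Y^j-Y_0^j)\varphi\|_4\le C_j/v$. Take $\psi=Y^j\varphi$ above, and estimate $\langle e^{-i\tau Y_0}\varphi,(Y^j-Y_0^j)\varphi\rangle$ by (S2). This proves (10).

We use Esseen's inequality [Pe, Ch. V]. If $\mu_1,\mu_2$ are finite positive measures of equal mass and $\mu_2$ has density at most $K$, then for every interval $I$ and every $T>0$,
$$|(\mu_1-\mu_2)(I)|\le C\int_{-T}^T\frac{|\hat\mu_1-\hat\mu_2|}{|\tau|}\,d\tau+\frac{CK}T.$$
Apply this with $T=\delta v$ to $\mu_1=s^{2k}\mu$ and $\mu_2=c\,s^{2k}\gamma$, where $c$ makes the masses equal. By (10), $c=1+O(1/v)$. The difference $\hat\mu_1-\hat\mu_2$ vanishes at $0$, so (10) with $j=2k$ and $j=2k+1$ bounds it by $Cv^{-1}\min(|\tau|,|\tau|^{-1})$. Therefore
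$$\Big|\int_Is^{2k}\,d(\mu-\gamma)\Big|\le C_k/v\quad\text{for all intervals }I.$$

The case $k=0$ gives $|(\mu-\gamma)(I)|\le C/v$. If $k\ge1$ and $I$ is a half-line in $\{|s|\ge r_0\}$ with $r_0\ge1$, then
$$(\mu-\gamma)(I)=\int_{r_0}^\infty\frac{2k}{r^{2k+1}}\int_{I\cap[-r,r]}s^{2k}\,d(\mu-\gamma)\,dr=O(v^{-1}r_0^{-2k}).$$
The same estimates hold for $\nu$. Since $v\asymp\ell(0)$, the lemma follows. ∎

### 2.3. Localising the error

Lemma 5 alone leaves an error on large regions where $b$ is almost constant but different from $\lambda$. The next lemma removes it. We write $\mathbb B(w,D)$ for the open ball.

**Lemma 6.** *For every integer $n\ge1$ there are $K,C>0$ such that, if $|b-\lambda|>K$ on $\mathbb B(w,D)$, then*
$$|F_w(\lambda)-G_w(\lambda)|\le C\ell(w)^{-1}\langle D\rangle^{-n}.$$

*Proof.* Take $w=0$ and $\lambda=0$, and write $\ell=\ell(0)$. We choose $K$ at the end; the other constants do not depend on it.

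By Lemma 5 we may assume $D\ge3$. We treat the case $b>K$ on the ball. The other case follows by applying the argument to $-b$, which bounds $1-F_0(0)$ and $1-G_0(0)$.

If $b(0)\ge\ell D^{1/4}$, Lemma 5 gives the result. Otherwise, apply Taylor's formula at distance $2D^{1/4}<D$ in the direction of $-\nabla b(0)$:
$$0<\ell D^{1/4}-2D^{1/4}(\ell-1)+CD^{1/2}.$$
It follows that
$$\ell\le CD^{1/4},\qquad 0<b(0)-K\le CD^{1/2}.\tag{11}$$
Since $G_0(0)\le\int_{|z|\ge D}g\le CD^{-2n}$, it suffices to prove $F_0(0)\le CD^{-2n}$.

Choose $\chi\in C_c^\infty(\mathbb B(0,1))$ with $0\le\chi\le1$ and $\chi=1$ on $\mathbb B(0,1/2)$. Put
$$\tilde b=K+\chi(z/D)(b-K)\ge K.$$
By (11), $|b-K|\le CD^2$ and $|\nabla b|\le CD$ on $\mathbb B(0,D)$. So the derivatives of $\tilde b$ of order $\ge2$ are bounded independently of $D$ and $K$. By (S3), $\tilde B=\operatorname{Op}(\tilde b)\ge K-C_*$ for a constant $C_*$.

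The symbol $b-\tilde b$ is supported in $|z|\ge D/2$. By (11), it and its derivatives are $O(\langle z\rangle^2)$, hence $O(D^{-k}\langle z\rangle^{k+2})$. Take $k=2n+4$. Duhamel's formula, (S1), (8) and (11) give a constant $\omega\ge1$ such that
$$\|(e^{-itB}-e^{-it\tilde B})\varphi\|\le C|t|e^{\omega|t|}D^{-k}\ell^{k+2}\le C|t|e^{\omega|t|}D^{-n-2}.$$

Let $f(s)$ be the probability that a centred Gaussian of variance $\varsigma^2=\omega^2/(2\log D)$ exceeds $s$. Then
$$f(s)=\frac12+\frac1{2\pi}\int e^{-\varsigma^2t^2/2}\,\frac{e^{-its}-1}{it}\,dt.$$
Consequently
$$\|(f(B)-f(\tilde B))\varphi\|\le CD^{-n-2}\varsigma^{-1}e^{\omega^2/(2\varsigma^2)}\le CD^{-n}.$$
Choose $K=C_*+\omega\sqrt n$. Then $\|f(\tilde B)\|\le e^{-n\omega^2/(2\varsigma^2)}=D^{-n}$. Since $f\ge1/2$ on $(-\infty,0]$, we conclude that $F_0(0)\le4\|f(B)\varphi\|^2\le CD^{-2n}$. ∎

**Lemma 7.** *(a) If $E=\{s\le b\le t\}$ is non-empty, then*
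$$\int\ell(w)^{-1}\langle\operatorname{dist}(w,E)\rangle^{-2d-2}\,dw\le C\,m\{s-1<b<t+1\}.$$
*(b) If $I$ is an interval of length $|I|\ge1$, then $m(\mathbb B(w,1)\cap b^{-1}(I))\le C|I|/\ell(w)$.*

*Proof.* (a) Put $E'=\{s-1<b<t+1\}$. Let $z\in E$ be nearest to $w$, and let $D=|w-z|$. By Taylor's formula, $E'$ contains a box centred at $z$ with side $c/\ell(z)$ in the gradient direction and side $c$ in the other directions. Also $\ell(z)\le C\ell(w)\langle D\rangle$. Hence
$$\int_{E'}\langle w-y\rangle^{-2d-1}\,dy\ge c\,\ell(w)^{-1}\langle D\rangle^{-2d-2}.$$
Integrating in $w$ proves (a).

(b) The claim is trivial when $\ell(w)$ is bounded. When it is large, the derivative of $b$ in the direction of $\nabla b(w)$ is at least $\ell(w)/2$ throughout the ball, and Fubini's theorem applies. ∎

Assume from now on that $b\to+\infty$. Use (9), Lemma 6 with $n=2d+2$, and Lemma 7(a) with $E=\{|b-\lambda|\le K\}$. If $E$ is empty, let $D\to\infty$ in Lemma 6 instead. After increasing $K$ by $1$, we obtain
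$$|N_b(\lambda)-V_b(\lambda)|\le C_0\,m\{|b-\lambda|<K\}.\tag{12}$$
In particular, the spectrum of $B$ is discrete.

### 2.4. Absorbing the constant $C_0$

To pass from (12) to (6), we modify $b$ so that the volumes of successive energy shells cannot decay exponentially. Let $M\ge1$ be a constant to be chosen.

**Upper bound.** Put $\Omega=\{b\ge M\}$. By mollifying an indicator function, choose $0\le\zeta\le1$ such that
$$\zeta=0\text{ on }\Omega,\qquad \zeta=1\text{ where }\operatorname{dist}(\cdot,\Omega)\ge\sqrt M,\qquad|\partial^\alpha\zeta|\le C_\alpha M^{-|\alpha|/2}.$$
The derivatives of $M\zeta$ of order $\ge2$ are bounded independently of $M$. So (12) and Lemma 7 hold for $b_1=b-M\zeta$, with constants independent of $M$. Moreover $V_{b_1}(M+1)=V_b(M+1)$, and $B\ge\operatorname{Op}(b_1)-C$ by (S3).

Every point of $S=\{0\le b_1\le M\}$ lies within $\sqrt M$ of $\Sigma=\{b_1=M\}$. Indeed, $S\cap\Omega$ and $\partial\Omega$ are contained in $\Sigma$, and $b_1<0$ at distance $\ge\sqrt M$ from $\Omega$. Apply Lemma 7(b) and then Lemma 7(a) to $b_1$:
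$$m(S)=C\int m(S\cap\mathbb B(w,1))\,dw\le CM\int_{\operatorname{dist}(w,\Sigma)\le2\sqrt M}\frac{dw}{\langle\nabla b_1\rangle}\le CM^{d+2}\,m\{|b_1-M|<1\}.$$
Thus $U(s)=m\{s<b_1\le M+1\}$ satisfies
$$U(0)\le C_1M^{d+2}U(M-1).\tag{13}$$

Now fix $M=2KJ+1$, with the integer $J$ so large that $(1+1/C_0)^J\ge C_1M^{d+2}$. Some $\mu\in\{K,3K,\dots,(2J-1)K\}$ then satisfies
$$C_0\big(U(\mu-K)-U(\mu+K)\big)\le U(\mu+K).\tag{14}$$
Otherwise $U(0)>(1+1/C_0)^JU(M-1)$, contradicting (13). By the min–max principle, (12) and (14),
$$N_b(-C)\le N_{b_1}(\mu)\le V_{b_1}(\mu+K)+U(\mu+K)=V_b(M+1).$$

**Lower bound.** We show $N_b(C)\ge V_b(-M-1)$. This is trivial if $\Omega=\{b\le-M\}$ is empty. Otherwise, construct $\zeta$ from this $\Omega$, and put
$$b_1=b+M\zeta,\qquad U(s)=m\{-M-1<b_1\le-s\}.$$
The same argument, with $S=\{-M\le b_1\le0\}$ and $\Sigma=\{b_1=-M\}$, gives (13) and (14). Since $B\le\operatorname{Op}(b_1)+C$,
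$$N_b(C)\ge N_{b_1}(-\mu)\ge V_{b_1}(-\mu-K)-U(\mu+K)=V_b(-M-1).$$

Adding constants to $b$ gives (6) for all $\lambda$. This proves Theorem 4. ∎

## 3. Proof of Theorem 1

We replace $H-\lambda$ by an operator that has the same number of negative eigenvalues and to which Theorem 4 applies uniformly in $\lambda$.

Let $\Lambda=(1+|x|^2-\Delta)^{\rho/2}$. It is a bijection of $\mathcal S$, and $\Lambda^s$ has Weyl symbol $\langle w\rangle^{s\rho}$ modulo $\Gamma_1^{s\rho-2}$ [He; NR, Ch. 4]. Take $\lambda\ge1$ so large that $a\ge-\lambda/2$ and $H\ge-\lambda/2$. Put
$$p=1+a/\lambda,\qquad q=1/p.$$
All estimates in this section are uniform in $\lambda$. The next lemma is a variant of the parametrix construction in [PPV, §6.2].

**Lemma 8.** *The symbols $q$ are bounded in $\Gamma^0_\rho$, and*
$$\|(1+H/\lambda)^{-1}u-\operatorname{Op}(q)u\|\le C\|\Lambda^{-4}u\|\qquad(u\in L^2).$$

*Proof.* Consider case (I). Each estimate involving $h$ is meant for every $h$ (Beurling) or for some $h$ (Roumieu). Since $p\ge1/2$ and $1+|a|\le3\lambda p$, we have
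$$|\partial^\alpha p|\le Ch^{|\alpha|}A_{|\alpha|}\,p\,\langle w\rangle^{-\rho|\alpha|}.\tag{15}$$

The same estimate holds for $q$. Indeed, by the standing assumptions of [PPV], $\tilde A_n=A_n/n!$ is log-convex, $\tilde A_0=\tilde A_1=1$, and $\tilde A_n^{1/n}\to\infty$. Hence $\tilde A_k\tilde A_{n_1}\cdots\tilde A_{n_k}\le\tilde A_n$ whenever $n_i\ge1$ and $\sum n_i=n$. The formal Taylor series of $p(w+z)/p(w)-1$ is majorised by $C\sum_{n\ge1}\tilde A_nt^n$, where $t=h\langle w\rangle^{-\rho}\sum z_i$. Summing the geometric series, that of $q(w+z)/q(w)$ is majorised by
$$\Big(\sum_kC^k/\tilde A_k\Big)\sum_n\tilde A_n(2t)^n.$$
This is (15) for $q$, with $2h$ in place of $h$. In particular $q$ is bounded in $\Gamma_\rho^0$, and both $p$ and $q$ satisfy (1) uniformly.

The terms of the formal Weyl product are
$$c_j=\sum_{|\alpha+\beta|=j}\frac{(-1)^{|\beta|}}{2^j\alpha!\beta!}\,\partial_\xi^\alpha D_x^\beta p\ \partial_\xi^\beta D_x^\alpha q.$$
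Here $c_0=1$, and $c_1=0$ because $\{p,1/p\}=0$. Leibniz's rule and $pq=1$ give
$$|\partial^\alpha c_j|\le Ch^{|\alpha|+2j}A_{|\alpha|+2j}\langle w\rangle^{-\rho(|\alpha|+2j)}.\tag{16}$$

We use two results of [PP], restated in [PPV]. They concern the cut-off sum $c^{(R)}=\sum_j(1-\chi_{j,R})c_j$ of [PPV, §3.2]. Below, $\mathcal S^*$ is the Gelfand–Shilov space associated with $M_p$.

* By [PPV, Prop. 3.1], estimate (16) implies that for each large $R$ the symbols $c^{(R)}-c_0-c_1$ are bounded in $\Gamma_\rho^{-4\rho}$.
* By [PPV, Cor. 8.3 and Rem. 8.4], if $p$ and $q$ satisfy (1) uniformly, there are arbitrarily large $R$ for which the operators $\operatorname{Op}(p)\operatorname{Op}(q)-\operatorname{Op}(c^{(R)})$ are equicontinuous from $\mathcal S'^*$ to $\mathcal S^*$.

The set $\{u:\|\Lambda^{-4}u\|\le1\}$ is bounded in $\mathcal S'^*$. These two results therefore give
$$\|(\operatorname{Op}(p)\operatorname{Op}(q)-1)u\|\le C\|\Lambda^{-4}u\|\qquad(u\in\mathcal S^*).\tag{17}$$

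In case (F), the same computation without tracking constants shows that $q$ is bounded in $\Gamma^0_\rho$ and $c_j$ is bounded in $\Gamma_\rho^{-2\rho j}$. The remainder after $j_0$ terms of the Weyl product is bounded in $\Gamma_\rho^{n-2\rho j_0}$. Taking $j_0$ large gives (17) on $\mathcal S$.

In both cases $\operatorname{Op}(q)$ preserves the test function space, and $\operatorname{Op}(p)=1+H/\lambda$ on that space. Apply $(1+H/\lambda)^{-1}$, which has norm at most $2$, and use density. ∎

The operator $X=(1+H/\lambda)^{-1}-\operatorname{Op}(q)$ is self-adjoint, and Lemma 8 implies $X^2\le C^2\Lambda^{-4}$. Since the square root is operator monotone, $\pm X\le|X|\le C\Lambda^{-2}$. Define
$$S_\lambda=(H-\lambda)(H+\lambda)^{-1}=\operatorname{Op}(1-2q)-2X,\qquad b_\lambda=\langle w\rangle^{2\rho}\,\frac{a-\lambda}{a+\lambda}=\langle w\rangle^{2\rho}(1-2q).$$
By the Shubin calculus, the symbol of $\Lambda\operatorname{Op}(1-2q)\Lambda-\operatorname{Op}(b_\lambda)$ is bounded in $\Gamma^0_\rho$. Hence
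$$|\langle S_\lambda\Lambda u,\Lambda u\rangle-\langle\operatorname{Op}(b_\lambda)u,u\rangle|\le C_2\|u\|^2\qquad(u\in\mathcal S).$$

The non-positive spectral subspace of $S_\lambda$ lies in $\mathcal S$ and has dimension $N_a(\lambda)$. Also, $\Lambda$ is a bijection of $\mathcal S$, and $\mathcal S$ is a core for $\operatorname{Op}(b_\lambda)$. The min–max principle gives
$$N_{b_\lambda}(-C_2-1)\le N_a(\lambda)\le N_{b_\lambda}(C_2).$$

Each $b_\lambda$ tends to $+\infty$, and $|\partial^\alpha b_\lambda|\le C_\alpha\langle w\rangle^{\rho(2-|\alpha|)}$. So Theorem 4 applies uniformly in $\lambda$, and
$$m\{b_\lambda\le-C_3\}\le N_a(\lambda)\le m\{b_\lambda\le C_3\}.$$

Put $\varepsilon(w)=C_3\langle w\rangle^{-2\rho}$. If $a\le\lambda(1-2\varepsilon)$, then $a-\lambda\le-\varepsilon(a+\lambda)$, which means $b_\lambda\le-C_3$. If $b_\lambda\le C_3$ and $\varepsilon\le1/2$, then $a\le\lambda(1+4\varepsilon)$. On the bounded set $\{\varepsilon>1/2\}$ we have $a\le\lambda$ once $\lambda$ is large. This proves (3). ∎

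## 4. Proof of Theorem 2

Put $\eta=(2d-1+\rho)/(2d)$, so that $\rho/d\le\eta\le1$. We first control the growth of $a^\uparrow$ by an isoperimetric argument.

**Lemma 9.** *For large $s$ and all $s'>s$,*
$$\log a^\uparrow(s')-\log a^\uparrow(s)\le C(s'-s)s^{-\eta}.$$

*Proof.* Put $t=\log a^\uparrow(s)$ and $t'=\log a^\uparrow(s')$, and assume $t<t'$. Let $u=1$ on $\{a\le e^t\}$, let $u=0$ on $\{a\ge e^{t'}\}$, and let $u=(t'-\log a)/(t'-t)$ in between. The intermediate set has measure at most $s'-s$, and $|\nabla\log a|\le C\langle w\rangle^{-\rho}$ there. Hence
$$\int|w|^\rho|\nabla u|\le C\,\frac{s'-s}{t'-t}.$$

Since $\operatorname{div}(|w|^{\rho-1}w)=(2d-1+\rho)|w|^{\rho-1}$, integration by parts gives $\int|w|^{\rho-1}u\le C\int|w|^\rho|\nabla u|$. Sobolev's inequality for $|w|^\rho u$ then yields
$$\||w|^\rho u\|_{L^{2d/(2d-1)}}\le C\int|w|^\rho|\nabla u|.$$
The set $\{u=1\}$ has measure at least $s$, and at least half of it lies in $|w|\ge cs^{1/2d}$. So the left side is at least $cs^\eta$, and the lemma follows. ∎

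Let $r$ be large. Separating the ball $|w|<r$ in (3) gives
$$V_a(\lambda(1-\varepsilon))-K\le N_a(\lambda)\le V_a(\lambda(1+\varepsilon))+K\tag{18}$$
with $\varepsilon=Cr^{-2\rho}$ and $K=r^{2d}$. For large $j\ge2K$, it follows that
$$\frac{a^\uparrow(j-K)}{1+\varepsilon}\le\lambda_j\le\frac{a^\uparrow(j+K)}{1-\varepsilon}.$$
By Lemma 9,
$$|\log(\lambda_j/a^\uparrow(j))|\le C(\varepsilon+Kj^{-\eta}).\tag{19}$$
Choosing $r^{2d+2\rho}=j^\eta$ proves (4).

Now assume (R). Let $j$ be large and $\lambda\ge a^\uparrow(j)/2$. If $a(w)\ge\lambda/2$, then (R) gives $\{a\le2\lambda\}\subset\mathbb B(0,L|w|)$. So $j\le(L|w|)^{2d}$, and $\langle w\rangle^{-2\rho}\le Cj^{-\rho/d}$ at all such points. Points with $a(w)<\lambda/2$ belong to both sets in (3), unless they lie in a fixed ball.

Thus (18) holds for these $\lambda$ with $\varepsilon=Cj^{-\rho/d}$ and $K=O(1)$. By (4), this range of $\lambda$ includes $\lambda_j$, so (19) applies. Since $\eta\ge\rho/d$, we obtain (5). ∎

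## 5. Proof of Theorem 3

We insert many identical wells into a radial symbol, so that eigenvalues form large clusters.

**The symbol.** Choose
$$0<\kappa<\min(\rho,1-\rho),\qquad 1/\rho<l<1/\kappa,\qquad 1<\nu\le\rho l.$$
We work in the Roumieu class with $A_p=p!^\nu$ and $M_p=p!^l$. Choose two functions of Gevrey class $\nu$:

* $\psi:\mathbb R\to\mathbb R$, with $\psi(t+3)=\psi(t)+3$, $\psi=0$ on $[-1,1]$, and $\psi'>0$ on $(1,2)$;
* a radial $\Theta:\mathbb R^{2d}\to[1,4]$ having $17/15$ as a regular value, with $\Theta=1$ for $|y|\ge3/2$ and $(1+\Theta(y))^{-1}=\frac12-\frac14|y|^2$ for $|y|\le1$.

Start with $\exp\psi(\langle w\rangle^\kappa)$. For a large integer $k$, put
$$\mu=e^{3k},\qquad R=(3k)^{1/\kappa},\qquad\delta=R^\rho,\qquad W=R^{2d-\kappa}.$$
The starting symbol equals $\mu$ on the shell $|\langle w\rangle^\kappa-3k|\le1$. This shell has volume $\asymp W$ and thickness $\asymp R^{1-\kappa}\gg\delta$. Place $\asymp W\delta^{-2d}$ disjoint balls $\mathbb B(w_i,2\delta)$ in it. On each ball, replace the symbol by $\mu\Theta((w-w_i)/\delta)$. Do this for all large $k$, and call the result $a$.

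Then $a\asymp e^{|w|^\kappa}$. Since $\kappa\le1-\rho$, Faà di Bruno's formula gives
$$|\partial^\alpha a|\le C^{|\alpha|+1}|\alpha|!^\nu\,a\,\langle w\rangle^{-\rho|\alpha|}.$$
As $\kappa<1/l$, the symbol is admissible of type (I). It satisfies (2) with $f(y)=e^{y^\kappa}$ and $\Phi=1$.

For $\tau$ near $17/15$ and small $\varepsilon$, we have, uniformly in $k$,
$$m\{|a/\mu-\tau|\le\varepsilon\}\le C\varepsilon W.\tag{20}$$
Indeed, each ball of the $k$th shell contributes $O(\varepsilon\delta^{2d})$, because $17/15$ is a regular value of $\Theta$. The radial part contributes $O(\varepsilon W)$, because $\psi'>0$ on $(1,2)$. The balls of other shells contribute nothing, because $4<e^3$.

**A cluster of eigenvalues.** Choose an integer $n$ with $2n+d=\delta^2/8+O(1)$. Let $h_\alpha$, $|\alpha|=n$, be the normalised Hermite functions, and put $u_{i,\alpha}=T_{w_i}h_\alpha$. The number of these functions is
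$$J\asymp W\delta^{-2d}\,\delta^{2d-2}=W\delta^{-2}.$$
It tends to infinity and is bounded by a power of $\delta$.

We use the standard microlocalisation of harmonic oscillator eigenfunctions, with semiclassical parameter $\delta^{-2}$. If $\chi\in C_c^\infty(\mathbb B(0,3/4))$ equals $1$ on $\mathbb B(0,1/2)$, then $h_\alpha=\operatorname{Op}(\chi(\cdot/\delta))h_\alpha+O_{\mathcal S}(\delta^{-\infty})$. The calculus for symbols whose supports are at distance $\gtrsim\delta$ then gives two facts:

* the Gram matrix of the $u_{i,\alpha}$ is $I+O(\delta^{-\infty})$;
* $\|\operatorname{Op}(\sigma)u_{i,\alpha}\|=O(\delta^{-\infty})$ if $\sigma$ vanishes on $\mathbb B(w_i,\delta)$ and $|\partial^\beta\sigma|\le C_\beta\langle w-w_i\rangle^2$ for all $\beta$.

On $\mathbb B(w_i,\delta)$, the symbol $q=(1+a/\mu)^{-1}$ equals $\frac12-|w-w_i|^2/(4\delta^2)$. So every $u$ in the span of the $u_{i,\alpha}$ satisfies
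$$\|(\operatorname{Op}(q)-E)u\|=O(\delta^{-\infty})\|u\|,\qquad E=\frac12-\frac{2n+d}{4\delta^2}\to\frac{15}{32}.$$

Split the symbol of $\Lambda^{-4}$ into a part supported in $|w|\le R/2$ and a part that is $O(\delta^{-4})$ together with all its derivatives. This shows that $\|\Lambda^{-4}u\|\le C\delta^{-4}\|u\|$ on the same span. By Lemma 8,
$$\|((1+H/\mu)^{-1}-E)u\|\le C\delta^{-4}\|u\|$$
on a space of dimension $J$. Hence $H$ has $J$ consecutive eigenvalues
$$\lambda_j=\mu\big(\tau+O(\delta^{-4})\big),\qquad j_0\le j<j_0+J,$$
where $\tau=E^{-1}-1\to17/15$.

**Conclusion.** By (4), $a^\uparrow(j_0)>\mu$ for large $k$. So $j_0\ge V_a(\mu)\ge cR^{2d}$, and $j^{-\rho/d}\le C\delta^{-2}$ throughout the cluster.

Suppose that $\lambda_j/a^\uparrow(j)-1=o(j^{-\rho/d})$. Then both $a^\uparrow(j_0)$ and $a^\uparrow(j_0+J-1)$ equal $\mu(\tau+o(\delta^{-2}))$. By (20),
$$J-1\le m\{a^\uparrow(j_0)\le a\le a^\uparrow(j_0+J-1)\}=o(W\delta^{-2})=o(J),$$
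which is a contradiction.

Finally, suppose (3) held with $o(\langle w\rangle^{-2\rho})$. Since $\eta>\rho/d$ for $\rho<1$, the proof of (5) would then give the error $o(j^{-\rho/d})$ that we have just excluded. ∎
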